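\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\anti}{\mathsf{s}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Scr}{\mathsf{Scr}}
\newcommand{\defterm}[1]{\textbf{\boldmath #1}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\cA}{\mathrm{A}}
\newcommand{\cB}{\mathrm{B}}
\newcommand{\cD}{\mathrm{D}}
\newcommand{\cN}{\mathrm{N}}
\newcommand{\cW}{\mathrm{W}}
\newcommand{\CCC}{\mathsf{C}}
\newcommand{\GGG}{\mathsf{G}}
\newcommand{\Gch}{\check{\mathcal{G}}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\GP}{\mathbf{GP}}
\newcommand{\OGP}{\mathbf{OGP}}
\newcommand{\Pre}{\mathbf{Pre}}
\newcommand{\rleq}{\trianglelefteq}
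\newcommand{\sm}{\setminus}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Antipodes of ordered generalized permutohedra by partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the cancellation-free and multiplicity-free antipode
formula of Castillo, Martin and Samper for ordered extended generalized
permutohedra. Each coefficient is the last term of a sequence whose partial sums
are all $0$ or $1$, and no topology is needed. The same argument gives a closed
formula for the coefficients and for the Euler characteristic of a Scrope complex.
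It also proves the conjecture of those authors that the antipode of prefix-pure
ordered complexes is multiplicity-free.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background: Polyhedra and the antipode problem}
Hopf monoids, as developed by Aguiar and Mahajan \cite{AgMa}, encode the merging
and splitting of labeled combinatorial objects. A connected Hopf monoid with
product $\mu$ and coproduct $\Delta$ has an antipode $\anti$, which on a nonempty
ground set $I$ is given by Takeuchi's formula \cite[Prop.~8.13]{AgMa}:
\begin{equation}\label{Takeuchi}
\anti=\sum_{\cA\vDash I}(-1)^{|\cA|}\mu_\cA\circ\Delta_\cA .
\end{equation}
The sum runs over set compositions of $I$, and most of its terms usually cancel.
One would like an expression that is \emph{cancellation-free} (no basis element
is listed twice) and \emph{multiplicity-free} (every coefficient is $0$ or $\pm1$).

Aguiar and Ardila \cite{AA} found such an expression for the Hopf monoid $\GP^+$
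of extended generalized permutohedra. Castillo, Martin and Samper \cite{CMS} then
equipped the coordinates with a linear order. They obtained a Hopf monoid $\OGP^+$
containing that of ordered matroids, and computed its antipode
\cite[Thms.~1.5 and~7.14]{CMS}. Their proof splits each coefficient into three
Euler characteristics. Two are evaluated using convex and star-shaped subfans of
the braid fan, and the third by an induction on the homotopy types of
\emph{Scrope complexes}. A last step shows that at most one of the three is nonzero.

\subsection{Antipodes}
Our main purpose is to prove their theorem more simply.

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
Formula~\eqref{eq:main} computes the antipode of $\OGP^+$, with no cancellation
and no multiplicities.
\end{theorem}

The idea is to leave the coefficient in one piece. It is a signed count of the ways
to cut a line into blocks so that certain pairs of points are separated. Sorting by
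the last block shows that each partial sum of these counts repeats an earlier one,
and so equals $0$ or $1$. The whole proof consists of this observation
(Lemma~\ref{lem:key}), the definitions in Section~\ref{sec:background}, and the
short calculation in \S\ref{sec:calculation}. It uses no lemma from \cite{CMS}.
One range of summation in the printed formula must be enlarged for unbounded
polyhedra; see Remark~\ref{rem:range}.

The method has two further consequences. The first answers the request for a closed
formula in \cite[\S9, Question~1]{CMS}, and the second proves
\cite[Conj.~6.1]{CMS}. Neither is needed for Theorem~\ref{intro:main}.

\begin{theorem}[Proposition~\ref{prop:packing} + Corollaries~\ref{cor:scrope}
and~\ref{cor:closed}]
The antipode coefficients of $\OGP^+$, and the reduced Euler characteristics of
Scrope complexes, are given by signed sums of four interval packing numbers.
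\end{theorem}

\begin{theorem}[Theorem~\ref{thm:pre}]
The Hopf monoid of prefix-pure ordered complexes has a multiplicity-free antipode.
\end{theorem}

The bound in Lemma~\ref{lem:key} is not new. It is a form of Greene's theorem
\cite{Greene} that a lattice of unions of intervals has M\"obius function $0$ or
$\pm1$, which was treated by shellability in \cite[\S8]{BW}. Gessel \cite{Gessel}
proved Greene's theorem through a recurrence of the kind used here, and passing to
partial sums is a familiar device for linear systems with consecutive ones.

The closest Hopf-theoretic work is that of Benedetti and Bergeron
\cite[Thm.~2.1]{BB}. They showed that $\bL\times\bH$ has a multiplicity-free
antipode when $\bH$ is linearized and $\bL$ is the monoid of linear orders under
concatenation. Their proof reduces, through three structural lemmas, to a
non-nested graph, and then applies sign-reversing involutions. Although $\OGP^+$
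uses shuffles, their theorem also implies the bound on its coefficients: by
\eqref{Takeuchi}, the coefficient of $u\otimes\qq$ in $\anti(w\otimes\pp)$ equals
the coefficient of $w\otimes\qq$ in the antipode of $u\otimes\pp$ in
$\bL\times\GP^+$. We use none of these results, but Section~\ref{sec:pre} borrows
from \cite{BB} the idea of working below a finest composition.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:antipode} contains the
proof of Theorem~\ref{intro:main} and the closed formulas. Section~\ref{sec:pre}
treats simplicial complexes, and Section~\ref{sec:open} poses two questions.

\section{Background and notation}\label{sec:background}

Our notation mostly follows \cite{CMS}. We write $[s,t]=\{s,s+1,\dots,t\}$, which is
empty if $s>t$, and $[n]=[1,n]$. The reduced Euler characteristic of a simplicial
complex is $\tilde\chi(\Gamma)=\sum_{F\in\Gamma}(-1)^{|F|-1}$, so it is $0$ for the
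void complex. The antipode commutes with relabeling, so we always take $I=[n]$ with
$n\ge1$, and compute it on elements whose linear order is $w=12\cdots n$.

\subsection{Set compositions and preposets}
A \defterm{set composition} $\cA=A_1|\cdots|A_m$ of $[n]$ is an ordered partition
into $|\cA|=m$ nonempty blocks. We write $i\preceq_\cA j$ if the block of $i$ comes
no later than that of $j$, and $\cB\rleq\cA$ if $\cB$ is obtained from $\cA$ by
merging adjacent blocks.

Let $\cW=1|2|\cdots|n$. We call $\cA$ \defterm{natural} if $\cA\rleq\cW$. A natural
composition is determined by its set of \defterm{separators} $\sep(\cA)$, consisting
of those $s\in[n-1]$ for which $s$ and $s+1$ lie in different blocks. On natural
compositions, $\rleq$ is inclusion of separator sets, and $|\cA|=1+|\sep(\cA)|$.

For a linear order $u$ on $[n]$, the \defterm{descent composition} $\cD=\cD(w,u)$ is
the natural composition whose separators are the $s$ such that $s+1$ precedes $s$
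in~$u$. Thus $|\cD|=1+\des(u^{-1}w)$, where $\des$ counts descents.

A \defterm{preposet} $Q$ is a reflexive and transitive relation $\preceq_Q$. We write
$i\prec_Qj$ if $i\preceq_Qj$ but not $j\preceq_Qi$. A composition
\defterm{collapses a relation} of $Q$ if one of its blocks contains elements
$i\prec_Qj$. Put
\begin{align*}
\CCC_Q&=\{\cA:\ i\preceq_Qj\implies i\preceq_\cA j\},\\
\partial\CCC_Q&=\{\cA\in\CCC_Q:\ \cA\text{ collapses a relation of }Q\},
\qquad \CCC_Q^\circ=\CCC_Q\sm\partial\CCC_Q .
\end{align*}
In particular, $\CCC_\cW$ is the set of natural compositions.

The \defterm{naturalization} $\cN=\cN_{w,Q}$ is the finest natural composition in
which $i$ and $j$ share a block whenever $i\preceq_Qj$ and $i>j$. For natural $\cA$,
the relation $i\preceq_\cA j$ is automatic when $i\le j$, and says that $i,j$ share a
block when $i>j$. Hence
\begin{equation}\label{eq:natural}
\cA\in\CCC_\cW\cap\CCC_Q\iff\cA\rleq\cN .
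\end{equation}

\subsection{Generalized permutohedra}
The faces of the braid arrangement are the cones
\[
\sigma_\cA=\{\lambda\in\Rr^n:\ \lambda_i\ge\lambda_j\iff i\preceq_\cA j\},
\]
whose points we regard as linear functionals. An \defterm{extended generalized
permutohedron} is a nonempty polyhedron $\pp\subseteq\Rr^n$ each of whose normal
cones is a union of braid faces. If the functionals in $\sigma_\cA$ are bounded
above on $\pp$, they are all maximized on the same face $\pp_\cA$.\footnote{Earlier
blocks receive larger weights, as in \cite{AA}. The opposite orientation is declared
in \cite[\S2.2]{CMS}, but the antipode calculation there uses
$\mu_\cA\Delta_\cA(\pp)=\pp_\cA$, which calls for the present one.}

Let $\qq$ be a face of $\pp$ with closed normal cone $K$. Its \defterm{normal
preposet} $Q$ is defined by $i\preceq_Qj$ if $\lambda_i\ge\lambda_j$ for all
$\lambda\in K$. The standard dictionary between cones and preposets
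\cite[\S3]{PRW} gives
\begin{equation}\label{eq:dictionary}
\pp_\cA=\qq\iff\cA\in\CCC_Q^\circ .
\end{equation}
Indeed, $K$ and its facets are unions of braid faces, so their linear spans are
intersections of hyperplanes $\lambda_i=\lambda_j$. Thus $K$ is cut out by the
inequalities $\lambda_i\ge\lambda_j$ with $i\preceq_Qj$. A functional is maximized
exactly on $\qq$ if and only if it lies in the relative interior of $K$. This means
that it satisfies these inequalities, strictly so for those that are not identities
on $K$, namely those with $i\prec_Qj$.

\subsection{Hopf monoids}
The Hopf monoid $\bL^*$ is spanned by linear orders. Its product is the sum of all
shuffles. Its coproduct $\Delta_{S,T}$ cuts an order in two if $S$ is an initial
segment, and is zero otherwise. So $\mu_\cA\Delta_\cA(w)=0$ unless $\cA$ is natural,
in which case it is the sum of the orders $u$ that list every block of $\cA$
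increasingly. These are the $u$ with $\cD(w,u)\rleq\cA$.

The Hopf monoid $\GP^+$ is spanned by extended generalized permutohedra. Its product
is the Cartesian product. Its coproduct $\Delta_{S,T}$ factors the face maximizing
$\sum_{i\in S}x_i$, and is zero if there is no such face. Iterating gives
$\mu_\cA\Delta_\cA(\pp)=\pp_\cA$ whenever that face exists \cite[\S1.4]{AA}.

Let $\bl_\pp[I]$ be the set of linear orders $v$ such that the functionals decreasing
along $v$ are bounded above on $\pp$. Then $\OGP^+$ is the Hopf submonoid of the
Hadamard product $\bL^*\times\GP^+$ spanned by the tensors $v\otimes\pp$ with
$v\in\bl_\pp[I]$; its operations act on the two factors separately. If
$w\in\bl_\pp[I]$, then $\pp_\cA$ exists for every natural $\cA$, because the
functionals bounded above on a polyhedron form a closed set. Therefore
\eqref{Takeuchi} reads
\begin{equation}\label{eq:expanded}
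\anti(w\otimes\pp)=\sum_u\ \sum_{\cD(w,u)\rleq\cA\rleq\cW}(-1)^{|\cA|}\,
u\otimes\pp_\cA .
\end{equation}

\section{The antipode in \texorpdfstring{$\OGP^+$}{OGP+}}\label{sec:antipode}

\subsection{Intervals and Scrope complexes}

\begin{definition}
Let $k\ge1$ and let $\ZZ$ be a family of nonempty subintervals of $[k]$. A natural
composition \defterm{avoids} $\ZZ$ if none of its blocks contains a member of $\ZZ$.
Let $e(k,\ZZ)$ be the sum of $(-1)^{|\cA|}$ over all natural compositions $\cA$ of
$[k]$ that avoid $\ZZ$.
\end{definition}

\begin{lemma}\label{lem:key}
We have $e(k,\ZZ)\in\{-1,0,1\}$.
\end{lemma}

\begin{proof}
For $0\le j\le k$, let $e_j$ be the same sum taken over natural compositions of
$[j]$, so that $e_0=1$. Put $b_j=e_0+\cdots+e_j$ and $b_{-1}=0$. Given $j\ge1$, let
$g$ be the largest left endpoint of a member of $\ZZ$ contained in $[j]$, with $g=0$
if there is no such member. The allowed last blocks are the intervals $[i+1,j]$ with
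$g\le i<j$. Hence $e_j=-\sum_{g\le i<j}e_i$, that is,
\begin{equation}\label{eq:jump}
b_j=b_{g-1}.
\end{equation}
Since $-1\le g-1<j$, every $b_j$ equals $b_{-1}=0$ or $b_0=1$. Finally,
$e(k,\ZZ)=b_k-b_{k-1}$.
\end{proof}

The rest of this subsection is needed only for the closed formulas. Define the
\defterm{packing number} $\nu(s,t)$ to be the maximum number of pairwise disjoint
members of $\ZZ$ contained in $[s,t]$.

\begin{proposition}\label{prop:packing}
If $k\ge2$, then
\begin{equation}\label{eq:packing}
e(k,\ZZ)=\nu(1,k)-\nu(2,k)-\nu(1,k-1)+\nu(2,k-1).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to show that $b_j=\nu(1,j)-\nu(2,j)$ for $1\le j\le k$. We use
\eqref{eq:jump} and induction on $j$. If $g=0$, both sides are $0$. If $g=1$, then
$\nu(1,j)=1$, $\nu(2,j)=0$ and $b_j=b_0=1$.

If $g\ge2$, the usual greedy argument gives $\nu(s,j)=1+\nu(s,g-1)$ for $s=1,2$.
Namely, deleting the rightmost member of a nonempty packing in $[s,j]$ leaves a
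packing in $[s,g-1]$, and any packing in $[s,g-1]$ can be extended by a member
starting at $g$. So $\nu(1,j)-\nu(2,j)=b_{g-1}=b_j$.
\end{proof}

Suppose that $k\ge2$ and that each $[x,y]\in\ZZ$ has $x<y$. The \defterm{Scrope
complex} $\Scr(k,\ZZ)$ is the simplicial complex generated by the sets
$[k-1]\sm[x,y-1]$ for $[x,y]\in\ZZ$. (Full simplices are also called Scrope
complexes in \cite[Defn.~7.1]{CMS}.)

\begin{corollary}\label{cor:scrope}
$\tilde\chi(\Scr(k,\ZZ))=\nu(2,k)+\nu(1,k-1)-\nu(1,k)-\nu(2,k-1)$.
\end{corollary}

\begin{proof}
A natural composition $\cA$ of $[k]$ avoids $\ZZ$ exactly when $\sep(\cA)$ is not a
face. So $\tilde\chi(\Scr(k,\ZZ))+e(k,\ZZ)=\sum_{F\subseteq[k-1]}(-1)^{|F|-1}=0$.
\end{proof}

\subsection{The antipode calculation}\label{sec:calculation}

Fix $\pp$ with $w\in\bl_\pp[I]$. Given a linear order $u$ and a face $\qq$ of $\pp$,
let $Q$ be the normal preposet of $\qq$, and write $\cD=\cD(w,u)$ and
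$\cN=\cN_{w,Q}$. As in \cite[\S7.2]{CMS}, put
\begin{align*}
\GGG&=\{\cA:\ \cD\rleq\cA\rleq\cN,\ \cA\text{ collapses a relation of }Q\},\\
\Gch&=\{\sep(\cA)\sm\sep(\cD):\ \cA\in\GGG\}.
\end{align*}
Then $\Gch$ is a simplicial complex on the linearly ordered set
$\sep(\cN)\sm\sep(\cD)$. When $\cD\rleq\cN$, it is generated by the complements of the
intervals $\{s\in\sep(\cN):i\le s<j\}$, one for each relation $i\prec_Qj$ collapsed
by $\cD$. These are the Scrope complexes in the following formula.

\begin{theorem}[Castillo--Martin--Samper]\label{thm:main}
In $\OGP^+$,
\begin{equation}\label{eq:main}
\begin{split}
\anti(w\otimes\pp)
&=\sum_{\substack{(u,\qq):\ \cD=\cN,\\ \CCC_\cW\cap\CCC_Q^\circ\ne\emptyset}}
(-1)^{1+\des(u^{-1}w)}\,u\otimes\qq\\
&\qquad+\sum_{\substack{(u,\qq):\ \cD\in\partial\CCC_Q,\\
\CCC_\cW\cap\CCC_Q^\circ\ne\emptyset}}
(-1)^{1+\des(u^{-1}w)}\,\tilde\chi(\Gch)\,u\otimes\qq,
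\end{split}
\end{equation}
where $u$ ranges over linear orders on $I$ and $\qq$ over faces of $\pp$. No pair
$(u,\qq)$ occurs in both sums, and every coefficient is $0$, $1$ or $-1$.
\end{theorem}

\begin{proof}
By \eqref{eq:expanded}, \eqref{eq:dictionary} and \eqref{eq:natural}, the coefficient
of $u\otimes\qq$ in $\anti(w\otimes\pp)$ is
\begin{equation}\label{eq:coefficient}
a=\sum_{\substack{\cD\rleq\cA\rleq\cN\\ \cA\text{ collapses no relation of }Q}}
(-1)^{|\cA|}.
\end{equation}

First we bound $a$. Write $\cN=N_1|\cdots|N_k$, and identify the compositions
$\cA\rleq\cN$ with the natural compositions of $[k]$. The other two conditions in
\eqref{eq:coefficient} say that $\cA$ separates certain pairs: $\{s,s+1\}$ for
$s\in\sep(\cD)$, and $\{i,j\}$ for $i\prec_Qj$. To a pair with elements in $N_x$ and
$N_y$, where $x\le y$, attach the interval $[x,y]$. Let $\ZZ(u,\qq)$ be the family of
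these intervals. Then $a=e(k,\ZZ(u,\qq))$, which lies in $\{-1,0,1\}$ by
Lemma~\ref{lem:key}.

It remains to match \eqref{eq:coefficient} with \eqref{eq:main}. If $\cN$ collapses a
relation, then so does every $\cA\rleq\cN$, and $\CCC_\cW\cap\CCC_Q^\circ=\emptyset$
by \eqref{eq:natural}. If $\cD\ntrianglelefteq\cN$, then $\cD\ne\cN$ and
$\cD\notin\CCC_Q$. In both cases $a=0$ and $(u,\qq)$ occurs in neither sum.

Otherwise $\cN\in\CCC_\cW\cap\CCC_Q^\circ$ and $\cD\in\CCC_Q$. Now
\eqref{eq:coefficient} is the alternating sum over the Boolean interval from $\cD$ to
$\cN$, minus the alternating sum over $\GGG$. Thus
\[
a=(-1)^{|\cD|}\bigl(\delta_{\cD,\cN}+\tilde\chi(\Gch)\bigr),
\]
where $\delta$ is the Kronecker delta and $|\cD|=1+\des(u^{-1}w)$. If $\cD$ collapses
no relation, then $\Gch$ is void, and we get the first sum. If $\cD$ collapses a
relation, then $\cD\in\partial\CCC_Q$ and $\cD\ne\cN$, and we get the second.
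\end{proof}

The proof, together with Proposition~\ref{prop:packing}, also decides which summands
of \eqref{eq:main} vanish.

\begin{corollary}\label{cor:closed}
Let $k=|\cN|$. If $k\ge2$, the coefficient of $u\otimes\qq$ in $\anti(w\otimes\pp)$
is given by \eqref{eq:packing} with $\ZZ=\ZZ(u,\qq)$. If $k=1$, it is $-1$ when
$\ZZ(u,\qq)$ is empty and $0$ otherwise.
\end{corollary}

\begin{remark}\label{rem:range}
In \cite[Thm.~7.14]{CMS} both sums are written over $u\in\bl_\pp[I]$. This is no
restriction for bounded $\pp$, but in general it should read $u\in\bl_\qq[I]$, or
simply be dropped. For the ray $\pp=\{(t,-t):t\le0\}$ with vertex $\qq$, equation
\eqref{eq:expanded} gives
\[
\anti(12\otimes\pp)=-12\otimes\pp+12\otimes\qq+21\otimes\qq,
\]
although $21\notin\bl_\pp[I]$. The computation in \cite[Ex.~7.19]{CMS} includes such
terms, so the larger range is evidently the intended one.
\end{remark}

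\begin{example}
Let $\pp\subset\Rr^7$ be the cone generated by $\ee_3-\ee_1$, $\ee_4-\ee_2$,
$\ee_6-\ee_3$ and $\ee_7-\ee_4$, and let $\qq$ be its apex. Then $\cN=\cW$, and the
minimal intervals coming from $Q$ are $[1,3]$, $[2,4]$, $[3,6]$ and $[4,7]$.
Corollary~\ref{cor:closed} gives the following coefficients of $u\otimes\qq$.
\[
\begin{array}{c|c|c}
u&\text{intervals coming from }\cD&\text{coefficient}\\ \hline
1234567&\text{none}&2-1-1+1=1\\
2134567&[1,2]&2-1-2+1=0\\
2134576&[1,2],\ [6,7]&2-2-2+1=-1
\end{array}
\]
Thus a single face can occur with all three possible coefficients.
\hfill$\blacktriangleleft$
\end{example}

\section{Antipodes of prefix-pure complexes}\label{sec:pre}

An ordered simplicial complex $v\otimes\Gamma$ is \defterm{prefix-pure} if the
restriction $\Gamma|S$ is pure for every initial segment $S$ of $v$. These objects
span a Hopf monoid $\Pre$ \cite[\S3]{CMS}, in which the orders behave as in $\bL^*$
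and complexes are multiplied by the join~$*$. The coproduct at an initial segment $S$
sends $\Gamma$ to $\Gamma|S\otimes\Gamma/S$, where $\Gamma/S$ is the link of the
lexicographically first facet of $\Gamma|S$. The Hopf classes studied in \cite{CMS}
give Hopf submonoids of $\Pre$, so the next theorem covers all of them.

\begin{theorem}\label{thm:pre}
Every coefficient of $\anti(w\otimes\Gamma)$ in the standard basis of $\Pre$ is $0$,
$1$ or $-1$.
\end{theorem}

\begin{proof}
For any nonvoid complex $\Gamma$ on $[n]$, build the \emph{greedy facet} $\varphi$ by
scanning $1,\dots,n$ and adding each element whose addition leaves a face. Then
$\varphi\cap[s]$ is the lexicographically first facet of $\Gamma|[s]$. For an interval
$J=[s,t]$ and a natural composition $\cA=A_1|\cdots|A_m$, put
\[
\Gamma(J)=\{\gamma\subseteq J:\ \gamma\cup(\varphi\cap[s-1])\in\Gamma\},\qquad
R_\cA\Gamma=\Gamma(A_1)*\cdots*\Gamma(A_m).
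\]
The greedy facet of $\Gamma(J)$ is $\varphi\cap J$, and that of $R_\cA\Gamma$ is
$\varphi$. It follows that $\Gamma(J)(J')=\Gamma(J')$ for intervals $J'\subseteq J$,
and that $(R_\cA\Gamma)(J)$ is the join of the complexes $\Gamma(A_i\cap J)$ over the
blocks meeting $J$. Consequently
\begin{equation}\label{eq:semilattice}
R_\cB R_\cA=R_{\cA\vee\cB},\qquad\text{where }
\sep(\cA\vee\cB)=\sep(\cA)\cup\sep(\cB).
\end{equation}

By \eqref{Takeuchi}, the coefficient of $u\otimes\Omega$ in $\anti(w\otimes\Gamma)$ is
the sum of $(-1)^{|\cA|}$ over the natural $\cA$ such that $R_\cA\Gamma=\Omega$ and
$u$ lists every block of $\cA$ increasingly. By \eqref{eq:semilattice}, there is a
finest natural composition $\cN=N_1|\cdots|N_k$ with $R_\cN\Omega=\Omega$, and
$R_\cA\Omega=\Omega$ holds exactly when $\cA\rleq\cN$. Also, $R_\cA\Gamma=\Omega$
implies $R_\cA\Omega=\Omega$. Since a join determines its factors, we conclude that
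\[
R_\cA\Gamma=\Omega\iff
\cA\rleq\cN\ \text{ and }\ \Gamma(J)=\Omega(J)\text{ for every block $J$ of }\cA .
\]

Let $\ZZ$ consist of the intervals $[x,y]\subseteq[k]$ such that, for
$J=N_x\cup\cdots\cup N_y$, either $\Gamma(J)\ne\Omega(J)$ or $u$ does not list $J$
increasingly. Because $\Gamma(J)(J')=\Gamma(J')$, and likewise for $\Omega$, any
subinterval of $[k]$ containing a member of $\ZZ$ belongs to $\ZZ$. So the
contributing compositions, viewed as compositions of $[k]$, are those that avoid
$\ZZ$. The coefficient is $e(k,\ZZ)$, and Lemma~\ref{lem:key} applies.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{enumerate}
\item Corollary~\ref{cor:closed} tests the terms of the antipode one at a time. For
which families of matroid polytopes does it lead to a count of the nonzero terms?
\item Every coefficient is a difference $b_k-b_{k-1}$ of two numbers in $\{0,1\}$. Do
these two numbers, as $u$ and $\qq$ vary, define operators with a meaning in the
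convolution algebra of $\OGP^+$?
\end{enumerate}

\end{document}
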